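\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem*{mthm}{Main Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\name}[1]{\textsc{#1\/}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\GGG}{\mathcal G}
\newcommand{\HHH}{\mathcal H}
\newcommand{\UUU}{\mathcal U}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\Aut}{Aut}

\title[Automorphisms of Ind-Groups fixing a Torus]
{A note on Automorphisms of Ind-Groups fixing a Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of \name{Immanuel Stampfli} says that an abstract automorphism of an
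ind-group which fixes a torus $T$ pointwise is algebraic on every unipotent
ind-subgroup on which $T$ acts by conjugation without non-trivial fixed points.
We give a short proof that needs neither Lie algebras nor one-dimensional
subgroups. It consists in parametrizing the graph of the automorphism by
products of commutators with elements of $T$.
\end{abstract}

\maketitle

\setcounter{subsection}{-1}

\subsection{Introduction}

All varieties in this note are defined over $\CC$. \name{Hanspeter Kraft} and
\name{Immanuel Stampfli} showed that an abstract automorphism of the affine
Cremona group $\Aut(\CC^n)$ is inner on the tame subgroup, up to an
automorphism of the field $\CC$ (see \cite{KS13}). In order to reach non-tame
elements, such as the \name{Nagata} automorphism, \name{Stampfli} then proved
a theorem about arbitrary ind-groups (see \cite{Sta13}). Our aim is to simplify
its proof. We first recall the terminology of \cite{Sta13}.

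An \emph{ind-group} $\GGG = \varinjlim G_i$ is a group which is the union of a
chain $G_1 \subseteq G_2 \subseteq \ldots$ of closed embeddings of affine
varieties, and whose product and inverse are morphisms of ind-varieties (see
\cite[chap.~IV]{Kum02}). Its closed subsets are those that meet every $G_i$ in
a closed set. A morphism from a variety to $\GGG$ is a morphism to some $G_i$.

\begin{defn}
An \emph{algebraic subgroup} of $\GGG$ is a subgroup which is a closed subset
of some $G_i$. More generally, an \emph{ind-subgroup} is a subgroup with an
ind-group structure $\HHH = \varinjlim H_k$ in which every $H_k$ is a closed
subvariety of some $G_i$. It need not be closed in $\GGG$.
\end{defn}

\begin{defn}
An ind-group is \emph{unipotent} if its ind-structure can be given by a chain
of unipotent algebraic groups.
\end{defn}

\begin{mthm}[\name{Stampfli}]
Let $T$ be a closed torus in an ind-group $\GGG$, and let $\UUU \subseteq \GGG$
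be a unipotent ind-subgroup. Assume that $T$ normalizes $\UUU$ and centralizes
no element of $\UUU$ except the neutral element $\e$. Then every abstract
automorphism $\theta$ of $\GGG$ that fixes $T$ pointwise maps $\UUU$ onto a
unipotent ind-subgroup, and the induced map $\UUU \to \theta(\UUU)$ is an
isomorphism of ind-groups.
\end{mthm}

The proof in \cite{Sta13} refines that of \cite[Proposition~6.1]{KS13}. A
$T$-stable algebraic subgroup $U \subseteq \UUU$ is written as a product of
$T$-stable copies of $\CC^+$, using the weight decomposition of its Lie
algebra. For each factor one shows in turn that its image is algebraic,
unipotent, one-dimensional and of the same weight, and that $\theta$ is linear
on it. A descent lemma of \name{Kraft} for maps on normal varieties then leads
from the factors back to $U$. Later work on abstract isomorphisms of
automorphism groups also proceeds one weight at a time (see e.g.\
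\cite[Proposition~8.1]{RvS21}).

We avoid the weight decomposition, the whole study of the factors, and the
descent lemma. Write $[\bu, \bt] := \bu \bt \bu^{-1} \bt^{-1}$ and
$[\bu, T] := \{ \, [\bu, \bt] \mid \bt \in T \, \}$. For fixed $\bu$, the map
\[
	T \to \GGG \, , \quad
	\bt \mapsto \theta([\bu, \bt]) = [\theta(\bu), \bt]
\]
is a morphism, whatever the element $\theta(\bu)$ may be. So there is nothing
to prove about $\theta$ on the sets $[\bu, T]$. A dimension count shows that
$U$ is a finite product of such sets, and the graph of $\theta|_U$ is then an
algebraic group.

The tools are classical. The use of an injective commutator map is familiar
from \name{Serge Lang}'s theorem \cite{Lan56} and, for unipotent groups, from
\cite[9.3]{Bor91}. Taking a product of maximal dimension is the usual argument
for \cite[7.5~Proposition]{Hum75}. Fact (A) below is used in the same way in
\cite{KS13} and \cite{Sta13}, and a graph also occurs in the proof of
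\name{Kraft}'s lemma indicated in \cite{Sta13}. Our contribution is to replace
the one-dimensional subgroups by the sets $[\bu, T]$ and to apply (A) to the
graph itself.

\begin{rem}
As in \cite{Sta13}, one may replace $\CC$ by any algebraically closed field
that is uncountable and has characteristic zero. The proof does not change.
\end{rem}

\subsection{Proof of the Main Theorem}

Recall that unipotent algebraic groups are connected in characteristic zero,
and that an irreducible variety over an uncountable field is not a countable
union of proper closed subsets. We need two more standard facts.

\begin{itemize}
\item[(A)] \emph{If a subgroup of an ind-group is the image of a morphism from
an irreducible variety, then it is a connected algebraic subgroup.} Indeed, it
is irreducible and constructible in some filter set. Its closure is therefore
an algebraic group, and constructible subgroups of algebraic groups are closed
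(see \cite[7.4~Proposition~A]{Hum75}).

\item[(B)] \emph{A bijective homomorphism of connected algebraic groups is an
isomorphism.} Indeed, in characteristic zero it is birational (see
\cite[4.6]{Hum75}). Its inverse is thus regular on a dense open set, and by
translation everywhere.
\end{itemize}

The following lemma does not involve $\theta$.

\begin{lem}
\label{product.lem}
Let $U \subseteq \GGG$ be a connected algebraic subgroup and let
$T \subseteq \GGG$ be a closed torus that normalizes $U$ and centralizes no
element $\neq \e$ of $U$. Then
\[
	U = [\bu_1, T] \cdots [\bu_m, T]
	\quad \textrm{for suitable $\bu_1, \ldots, \bu_m \in U$} \, .
\]
\end{lem}

\begin{proof}
Take $\bs \in T \simeq (\CC^\ast)^r$ whose coordinates are distinct primes. No
non-trivial character of $T$ sends $\bs$ to $1$, so $\bs$ generates a dense
subgroup of $T$. If $\bu, \bv \in U$ satisfy $[\bu, \bs] = [\bv, \bs]$, then
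$\bv^{-1} \bu$ commutes with $\bs$, hence with $T$, and so $\bu = \bv$. Thus
the morphism $U \to U$, $\bu \mapsto [\bu, \bs]$ is injective, and therefore
dominant. In particular, the union of the sets $[\bu, T]$ is dense in $U$.

Every product $X = [\bu_1, T] \cdots [\bu_n, T]$ with $\bu_i \in U$ is the
image of a morphism $T^n \to U$, hence irreducible and constructible, and it
contains $\e$. Choose such an $X$ of maximal dimension. For $\bu \in U$, the
product $X \cdot [\bu, T]$ contains both $X$ and $[\bu, T]$, and by maximality
its closure is $\overline{X}$. So $\overline{X}$ contains every $[\bu, T]$,
whence $\overline{X} = U$. Being dense and constructible, $X$ meets
$\bu X^{-1}$ for every $\bu \in U$. This means that $U = X \cdot X$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Write $\UUU = \varinjlim U_k$ with unipotent algebraic subgroups
$U_k \subseteq \GGG$, and fix $k$. The irreducible variety $T \times U_k$ is
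the union of the closed subsets
$\{ \, (\bt, \bu) \mid \bt^{-1} \bu \bt \in U_l \, \}$, $l \geq 1$, so it is
equal to one of them. For this $l$, the group
$U := \bigcap_{\bt \in T} \bt U_l \bt^{-1}$ contains $U_k$ and is normalized by
$T$. It is closed in $U_l$, hence unipotent and connected.

By Lemma~\ref{product.lem} there is a surjective morphism of the form
\[
	\varphi \colon T^m \to U \, , \quad
	(\bt_1, \ldots, \bt_m) \mapsto [\bu_1, \bt_1] \cdots [\bu_m, \bt_m] \, .
\]
Since $\theta$ fixes $T$ pointwise, $\theta \circ \varphi$ is the morphism
\[
	T^m \to \GGG \, , \quad (\bt_1, \ldots, \bt_m) \mapsto
	[\theta(\bu_1), \bt_1] \cdots [\theta(\bu_m), \bt_m] \, .
\]
The subgroups $\theta(U) \subseteq \GGG$ and
$\Gamma := \{ \, (\bu, \theta(\bu)) \mid \bu \in U \, \}
\subseteq \GGG \times \GGG$ are the images of $\theta \circ \varphi$ and
$(\varphi, \theta \circ \varphi)$, so they are connected algebraic subgroups by
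(A). The two projections
\[
	U \longleftarrow \Gamma \longrightarrow \theta(U)
\]
are bijective, so they are isomorphisms by (B). Hence
$\theta|_U \colon U \to \theta(U)$ is an isomorphism of algebraic groups.

In particular, $\theta$ maps every $U_k$ isomorphically onto an algebraic
subgroup of $\GGG$. Therefore $\theta(\UUU) = \varinjlim \theta(U_k)$ is a
unipotent ind-subgroup, and $\theta$ identifies the ind-groups $\UUU$ and
$\theta(\UUU)$.
\end{proof}

\begin{rem}
The same argument shows that an abstract homomorphism $\theta$ from
$T \cdot \UUU$ to any ind-group is a morphism on $\UUU$ as soon as it is a
morphism on $T$. In this case $\theta \circ \varphi$ is the product of the
morphisms $\bt_i \mapsto [\theta(\bu_i), \theta(\bt_i)]$, and one applies (B)
only to $\Gamma \to U$.
\end{rem}

\begin{thebibliography}{Hum75}

\bibitem[Bor91]{Bor91}
Armand Borel, \emph{Linear algebraic groups}, second ed., Graduate Texts in
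Mathematics, vol.~126, Springer-Verlag, New York, 1991.

\bibitem[Hum75]{Hum75}
James~E. Humphreys, \emph{Linear algebraic groups}, Graduate Texts in
Mathematics, vol.~21, Springer-Verlag, New York, 1975.

\bibitem[KS13]{KS13}
Hanspeter Kraft and Immanuel Stampfli, \emph{On automorphisms of the affine
{C}remona group}, Ann. Inst. Fourier \textbf{63} (2013), no.~3, 1137--1148,
arXiv:1105.3739.

\bibitem[Kum02]{Kum02}
Shrawan Kumar, \emph{Kac-{M}oody groups, their flag varieties and
representation theory}, Progress in Mathematics, vol.~204, Birkh\"auser,
Boston, 2002.

\bibitem[Lan56]{Lan56}
Serge Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math.
\textbf{78} (1956), 555--563.

\bibitem[RvS21]{RvS21}
Andriy Regeta and Immanuel van Santen, \emph{Maximal commutative unipotent
subgroups and a characterization of affine spherical varieties}, 2021,
arXiv:2112.04784.

\bibitem[Sta13]{Sta13}
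Immanuel Stampfli, \emph{A note on automorphisms of the affine {C}remona
group}, Math. Res. Lett. \textbf{20} (2013), no.~6, 1177--1181,
arXiv:1209.3427.

\end{thebibliography}

\end{document}
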